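\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fd}{\mathbf{d}}
\newcommand{\fK}{\mathbf{K}}
\newcommand{\fvm}{{\bm{\mu}}}
\newcommand{\tnn}{\textsl{tnn}}
\newcommand{\FlDr}{\operatorname{FlDr}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
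\pagestyle{plain}
\title{Positivity for tropical flag varieties of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olarte conjectured that total non-negativity, Bruhat subdivisions and Pl\"ucker non-negativity of valuated flag matroids are detected by the terms of the incidence relations.
We prove that each part of this conjecture holds precisely when the ranks other than $1$ and $n-1$ are consecutive.
In every other rank we give a positively oriented flag matroid that meets all the conjectured conditions and is realizable over no field, which also answers a question of Boretsky, Eur and Williams.
We show that no system of tropical inequalities of bounded degree can repair the conjecture.
For Bruhat polytopes, and hence for Bruhat subdivisions, we give a correct criterion in all ranks, in terms of perfect matchings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
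\tableofcontents

\section{Introduction}

Fix a rank vector $\fd=(d_1,\dots,d_s)$ with $1\le d_1<\dots<d_s\le n-1$.
A flag of subspaces of $\RR^n$ of these dimensions is \emph{Pl\"ucker non-negative} if each subspace has non-negative Pl\"ucker coordinates.
It is \emph{totally non-negative} (\tnn) if it is part of a Pl\"ucker non-negative complete flag.
The second notion is Lusztig's, and the two coincide only for consecutive ranks \cite{BK}.
The flag matroid of a Pl\"ucker non-negative flag is called a \emph{flag positroid}.
The polytopes of the flag matroids of \tnn{} flags are the \emph{Bruhat polytopes} \cite{KW,TW}.

For a flag over the Puiseux series, the valuations of the Pl\"ucker coordinates form a valuated flag matroid $\fvm=(\mu_1,\dots,\mu_s)$, that is, a point of the flag Dressian $\FlDr(\fd,n)$ \cite{BEZ}.
Every point of $\FlDr(\fd,n)$ induces a subdivision of a flag matroid polytope.
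Olarte \cite{Ola} compares five properties of such a point:
\begin{enumerate}[(a)]
\item $\fvm$ is the valuation of a \tnn{} flag (we then call $\fvm$ \tnn);
\item all cells of its subdivision are Bruhat polytopes;
\item $\fvm$ is the valuation of a Pl\"ucker non-negative flag;
\item all cells of its subdivision are flag positroid polytopes;
\item $\fvm$ lies in the non-negative flag Dressian $\FlDr^{\ge0}(\fd,n)$.
\end{enumerate}
One always has (a)$\Rightarrow$(b)$\Rightarrow$(d), (a)$\Rightarrow$(c)$\Rightarrow$(d) and (c)$\Rightarrow$(e).
The five properties are equivalent for Grassmannians \cite{ALS,SW}, for complete flags \cite{Bor,JLLO}, and more generally for consecutive ranks \cite{BEW}.

To treat other ranks, Olarte looks at single incidence relations.
A \emph{Pl\"ucker pair} consists of sets $S\subset T\subseteq[n]$ with $|S|=d_i-1$ and $|T|=d_{i+1}+1$ for some $i$.
If $t_1<\dots<t_k$ are the elements of $T\setminus S$, its \emph{lambda-values} are
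\[
\lambda_j=\mu_i(St_j)+\mu_{i+1}(T\setminus t_j)\quad(1\le j\le k),\qquad \lambda_0=\lambda_{k+1}=\infty .
\]
Consider the conditions
\begin{align}
&\lambda_j\ge\min(\lambda_{j-1},\lambda_{j+1})\quad\text{for all }j\in[k],\tag{T}\\
&\lambda_j=\min(\lambda_{j-1},\lambda_{j+1})\quad\text{for all }j\in[k]\text{ at which }\lambda\text{ is minimal},\tag{B}\\
&\min_{j\text{ odd}}\lambda_j=\min_{j\text{ even}}\lambda_j.\tag{P}
\end{align}
We say that $\fvm$ \emph{satisfies} one of them if it holds for every Pl\"ucker pair and, as in \cite[Section 9]{Ola}, every $\mu_i$ is a valuated positroid.
Clearly (T)$\Rightarrow$(B)$\Rightarrow$(P) and (e)$\Rightarrow$(P).
Olarte proved the implications
\begin{equation}\label{eq:necessary}
\text{(a)}\Rightarrow\text{(T)},\qquad\text{(b)}\Rightarrow\text{(B)},\qquad\text{(d)}\Rightarrow\text{(P)}
\end{equation}
in all ranks \cite[Theorem 1.4]{Ola}.
His main theorem \cite[Theorem 1.2]{Ola} is the case $\fd=(1,n-1)$ of the following conjecture.

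\begin{conjecture}[{\cite[Conjecture 1.5]{Ola}}]\label{conj}
For every $\fvm\in\FlDr(\fd,n)$:
\begin{enumerate}[1.]
\item \textup{(a)} is equivalent to \textup{(T)};
\item \textup{(b)} is equivalent to \textup{(B)};
\item \textup{(c)}, \textup{(d)} and \textup{(e)} are equivalent.
\end{enumerate}
\end{conjecture}

We decide each part in every rank.
An \emph{inner gap} of $\fd$ is a pair $(d_i,d_{i+1})$ with $d_i\ge2$, $d_{i+1}\le n-2$ and $d_{i+1}-d_i\ge2$.
Thus $\fd$ has no inner gap exactly when its entries other than $1$ and $n-1$ are consecutive.

\begin{theorem}[Theorems \ref{thm:tame} and \ref{thm:wild}]\label{thm:main}
If $\fd$ has no inner gap, then all three parts of Conjecture \ref{conj} hold for $\FlDr(\fd,n)$.
If $\fd$ has an inner gap, then all three parts fail. More precisely, in that case:
\begin{enumerate}[1.]
\item some flag matroid of rank $\fd$ satisfies \textup{(T)} and \textup{(e)} but is not realizable over any field;
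\item some valuated flag matroid of rank $\fd$ satisfies \textup{(b)} but is not realizable over any valued field.
\end{enumerate}
\end{theorem}

Positively oriented matroids are realizable \cite{ARW}, and \cite[Question 1.6]{BEW} asks for the same statement for two-step flags.
By Theorem \ref{thm:main}, the answer in rank $(a,b)$ is positive exactly when $a=1$, $b=n-1$ or $b=a+1$.
The theorem also decides whether (b) implies (c), which was left open in \cite{Ola}.
The smallest counterexample has rank $(2,4)$ on six elements and comes from the V\'amos matroid.

It is natural to try to save the conjecture by adding relations of higher degree.
Our second result shows that no bound on the degree suffices.

\begin{theorem}[Section \ref{sec:family}]\label{thm:degree}
For each $a\ge2$ there is a flag matroid $\fK_a$ of rank $(a,2a)$ on $a(a+1)$ elements which is not realizable over any field and has the following property.
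Let $F,G$ be tropical polynomials with $F\ge G$ at all \tnn{} points of this rank, and let $F$ have degree less than $a$ in the coordinates of the first constituent.
Then $F(\fK_a)\ge G(\fK_a)$.

In particular, none of \textup{(a)--(d)} is cut out of the flag Dressians by tropical polynomial inequalities of uniformly bounded degree.
\end{theorem}

Property (b) nevertheless has an exact description, of a different kind.
In Definition \ref{def:rigid} we attach to positroids $M,N$ of ranks $a<b$, with $M$ a quotient of $N$, two sets $Y,X$ of size $b-a$.
We also mark certain pairs of elements as \emph{rigid}, and certain rigid pairs as \emph{forced}.
All of this is read from the decorated permutations of $M$ and $N$.

\begin{theorem}[Section \ref{sec:bruhat}]\label{thm:matching}
A flag matroid of arbitrary rank has a Bruhat polytope if and only if its constituents are positroids and, for any two adjacent constituents, there is a bijection $Y\to X$ whose graph contains every forced pair and no other rigid pair.
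\end{theorem}

This is a bipartite matching problem, so it is decidable in polynomial time from the decorated permutations.
Applied to each cell, it characterizes Bruhat subdivisions in all ranks.
We do not obtain comparable descriptions of (a), (c) or (d) when there is an inner gap.

For $b=a+1$, criteria of this type are given in \cite{BEW} and \cite{RY}.
Quotients involving a uniform positroid, without a positivity condition on the flag, are characterized in \cite{CFGSZ}.
Closest to our counterexamples is a recent note of Eur \cite{Eur}, which constructs a valuated flag matroid of rank $(2,4)$ on eight elements admitting no intermediate constituent.
Positivity is not discussed there.
However, one can check that this example satisfies (e) and has a non-realizable cell, so a counterexample to part 3 of Conjecture \ref{conj}, and to the question of \cite{BEW}, can also be extracted from it.
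It violates (B), so it does not bear on parts 1 and 2.

Sections \ref{sec:notation} and \ref{sec:background} fix notation and collect background.
Section \ref{sec:bruhat} proves the matching criterion.
Ranks without inner gaps are treated in Section \ref{sec:tame}.
We construct the flags $\fK_a$ in Section \ref{sec:family}, and finish the proof of Theorem \ref{thm:main} in Section \ref{sec:arb}.

\section{Notation}\label{sec:notation}
\begin{itemize}
\item $[i,j]=\{i,\dots,j\}$, $[j]=[1,j]$, $Sj=S\cup\{j\}$ and $x(B)=\sum_{j\in B}x_j$.
\item $\TT=\RR\cup\{\infty\}$. A tropical polynomial is a minimum of finitely many monomials, each a constant plus a sum of variables.
\item $r_M$ is the rank function of a matroid $M$. We write $\min M$ and $\max M$ for its smallest and largest bases in the Gale order.
\item A matroid is identified with the valuated matroid equal to $0$ on bases and $\infty$ elsewhere.
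\item $\KK$ is the real closed field of generalized Puiseux series in $\epsilon$, with real coefficients and real exponents. We put $\epsilon^\infty=0$.
\item $\Delta_B(W)$ is a Pl\"ucker coordinate of the subspace $W$. We call $W$ \emph{non-negative} if these can all be taken $\ge0$.
\item For $z\in\Sym_n$ we write $z[l]=\{z(1),\dots,z(l)\}$, and $\tau_l$ is the transposition $(l,l+1)$.
\end{itemize}

\section{Background on valuated flag matroids}\label{sec:background}

\subsection{Flags and subdivisions}
We refer to \cite{BEZ} for the facts in this subsection.
Valuated matroids $\mu,\nu$ of ranks $a<b$ form a \emph{quotient} if, whenever $|S|=a-1$ and $|T|=b+1$, the minimum of $\mu(Sj)+\nu(T\setminus j)$ over $j\in T\setminus S$ is infinite or attained twice.
This means that one tropical linear space contains the other, so the relation is transitive.
A \emph{valuated flag matroid} is a chain of quotients.
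It lies in $\FlDr^{\ge0}(\fd,n)$ if, in each Pl\"ucker relation and each incidence relation between adjacent constituents, the minimum over the terms with positive sign equals the minimum over those with negative sign.

For $x\in\RR^n$, let $\mu^x$ be the matroid whose bases minimize $\mu(B)-x(B)$.
The cells of the subdivision induced by $\fvm$ are the polytopes of the \emph{initial flag matroids} $\fvm^x=(\mu_1^x,\dots,\mu_s^x)$.

\subsection{Positivity}
A \emph{valuated positroid} is the valuation of a non-negative subspace of $\KK^n$.
First-order statements about real matrices hold over $\KK$ by Tarski's principle.
We rely on the known consecutive case.

\begin{theorem}[{\cite[Theorem A]{BEW}, \cite[Theorem 1.1]{BK}}]\label{thm:consecutive}
Let $\fd$ be consecutive. Then every Pl\"ucker non-negative flag of rank $\fd$ is \tnn, and \textup{(c)}, \textup{(e)} and \textup{(P)} are equivalent on $\FlDr(\fd,n)$.
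\end{theorem}

In \cite{BEW} the exponents are rational and a closure is taken.
The form over $\KK$ stated here comes from the subtraction-free parametrizations of the cells; see \cite{Bor}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[1.]
\item The \tnn{} points of rank $\fd$ form a closed subset of the product of tropical projective spaces.
\item If $s\ge2$ and each pair $(\mu_i,\mu_{i+1})$ is \tnn, then $\fvm$ is \tnn.
\item If $\fvm$ is \tnn, then each $\fvm^x$ is realized by a real \tnn{} flag. In particular, a flag matroid is \tnn{} if and only if its polytope is a Bruhat polytope.
\item Let $\Omega$ be a $b\times n$ matrix of rank $b$ with all minors non-negative, and let $V\subset\KK^b$ be non-negative. Then the flag $V\Omega\subset\KK^b\Omega$ is \tnn.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Theorem \ref{thm:consecutive}, this set is a projection of the non-negative Dressian of complete flags, which is compact.

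2. Complete each pair separately. Keep the constituents between $\mu_i$ and $\mu_{i+1}$, together with those below $\mu_1$ and above $\mu_s$. The result is a complete valuated flag matroid satisfying (P), so Theorem \ref{thm:consecutive} applies.

3. In a non-negative complete flag realizing $\fvm$, scale coordinate $j$ by $\epsilon^{-x_j}$. Normalize each Pl\"ucker vector to have minimal valuation $0$, and set $\epsilon=0$.

4. Extend $V$ to a non-negative complete flag in $\KK^b$. By the Cauchy--Binet formula, its image under $\Omega$ is a non-negative flag of ranks $1,\dots,b$. Apply Theorem \ref{thm:consecutive}.
\end{proof}

Taking the orthogonal complement and negating the even coordinates reverses inclusions and replaces $\Delta_B$ by $\Delta_{[n]\setminus B}$.
It also carries the lambda-values of $(S,T)$ to those of $([n]\setminus T,[n]\setminus S)$.
We refer to this as \emph{duality}. It preserves (a), (c), (T) and (P).

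\section{Bruhat polytopes}\label{sec:bruhat}

For $u\le v$ in the Bruhat order, let $M_l(u,v)$ be the positroid with bases $z[l]$ for $z\in[u,v]$.
Its smallest and largest bases are $u[l]$ and $v[l]$.
The flag matroids with Bruhat polytope are those of the form $(M_{d_1}(u,v),\dots,M_{d_s}(u,v))$, where $v$ is increasing on each of $[1,d_1],[d_1+1,d_2],\dots,[d_s+1,n]$; see \cite{KW,TW}.

Let $M$ be a positroid of rank $a$.
Its decorated permutation $\pi_M$ fixes loops and coloops, and sends any other $y$ to the first $x$, in cyclic order, such that $y$ lies in the span of $y+1,\dots,x$.
For $0\le m,j\le n$ put
\[
\rho^+_M(m,j)=r_M([m+1,j])\quad(m\le j),\qquad
\rho^-_M(m,j)=r_M([j]\cup[m+1,n])-a\quad(j\le m).
\]
We use the following standard facts; see \cite{Pos} and \cite[Sections 3 and 5]{KLS}.
The functions $\rho^\pm_M$ determine $M$.
There is a unique pair $u\le v$ with $M=M_a(u,v)$ and $v$ increasing on $[1,a]$ and on $[a+1,n]$, which we call the \emph{Grassmannian pair} of $M$.
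It satisfies $\pi_M=uv^{-1}$, with $u(l)\le v(l)$ for $l\le a$ and $u(l)\ge v(l)$ for $l>a$. Moreover,
\begin{equation}\label{eq:ranks}
\begin{aligned}
\rho^+_M(m,j)&=j-m-\#\{l>a: v(l)>m,\ u(l)\le j\},\\
\rho^-_M(m,j)&=-\#\{l\le a: v(l)\le m,\ u(l)>j\}.
\end{aligned}
\end{equation}

For arbitrary permutations $u,v$ and $0\le l\le n$, define
\[
\phi_l(m,j)=|u[l]\cap[j]|-|v[l]\cap[m]|.
\]
Then $u\le v$ if and only if $\phi_l(m,m)\ge0$ for all $l$ and $m$.
Suppose that $v$ is increasing on $[p+1,q]$.
On this range the steps $\phi_l-\phi_{l-1}$ are $\le0$ while $v(l)\le m$, and $\ge0$ afterwards. Hence
\begin{equation}\label{eq:block}
\begin{aligned}
\min_{p\le l\le q}\phi_l&=\phi_p-\#\{p<l\le q: v(l)\le m,\ u(l)>j\}\\
&=\phi_q-\#\{p<l\le q: v(l)>m,\ u(l)\le j\}.
\end{aligned}
\end{equation}

The next lemma uses the usual reduction of a projected Richardson variety to its Grassmannian pair.
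The resulting formula is in the spirit of the min-plus description of Demazure products in \cite{Pfl}.

\begin{lemma}\label{lem:min}
Let $u\le v$ and $M=M_a(u,v)$.
\begin{enumerate}[1.]
\item We have $\rho^+_M=\min_{l\ge a}\phi_l$ and $\rho^-_M=\min_{l\le a}\phi_l$ on their respective domains.
\item If $v$ is increasing on $[1,a]$, then $u(l)=\pi_M(v(l))$ for $l\le a$. If $v$ is increasing on $[a+1,n]$, the same holds for $l>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Grassmannian pair, part 1 follows from \eqref{eq:ranks} and \eqref{eq:block}, and part 2 was recalled above.
Otherwise $v(l)>v(l+1)$ for some $l\ne a$.
Put $v'=v\tau_l$ and $u'=\min(u,u\tau_l)$.
By the lifting property of the Bruhat order, $z\mapsto\min(z,z\tau_l)$ maps $[u,v]$ into $[u',v']$, and $z\mapsto\max(z,z\tau_l)$ maps $[u',v']$ into $[u,v]$.
Neither map changes $z[a]$, so $M_a(u',v')=M$.

Among the functions $\phi_0,\dots,\phi_n$ only $\phi_l$ changes, say to $\phi'_l$.
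If $\phi_l<\phi_{l-1}$ at $(m,j)$, then $v(l+1)<v(l)\le m$, and so $\phi_{l+1}\le\phi_l$.
If $\phi'_l<\phi_{l-1}$, then $u'(l+1)>u'(l)>j$, and so $\phi_{l+1}\le\phi'_l$.
Thus both $\phi_l$ and $\phi_l'$ are at least $\min(\phi_{l-1},\phi_{l+1})$, and the minima in part 1 do not change.
The step also leaves untouched a block on which $v$ is increasing.
Both parts follow by induction on the length of $v$.
\end{proof}

\begin{definition}\label{def:rigid}
Let $M,N$ be positroids of ranks $a<b$ such that $M$ is a quotient of $N$.
Put $\delta=r_N-r_M$, an increasing set function with values in $[0,b-a]$.
Since $\min M\subset\min N$ and $\max M\subset\max N$, the sets
\[
Y=\max N\setminus\max M,\qquad X=\min N\setminus\min M
\]
have size $b-a$.
For distinct $y,x\in[n]$, let $Z$ be the cyclic interval $\{y,y+1,\dots,x\}$.
\begin{itemize}
\item If $y<x$, the pair $(y,x)$ is \emph{rigid} when $\delta(Z\setminus y)>0$ or $\delta(Z\setminus x)>0$. It is \emph{forced} when it is rigid and $\pi_M(y)=x$.
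\item If $y>x$, the pair $(y,x)$ is \emph{rigid} when $\delta(Z\setminus y)<b-a$ or $\delta(Z\setminus x)<b-a$. It is \emph{forced} when it is rigid and $\pi_N(y)=x$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
By parts 2 and 3 of Lemma \ref{lem:basic}, it suffices to treat a pair $(M,N)$ as in Definition \ref{def:rigid}.

\emph{Step 1: the candidate intervals.}
Let $v$ be increasing on $[1,a]$, $[a+1,b]$ and $[b+1,n]$, with $v[a]=\max M$ and $v[b]=\max N$.
Given a bijection $\sigma\colon Y\to X$, let $u(l)$ be the image of $v(l)$ under $\pi_M$, $\sigma$ or $\pi_N$, according to which of the three blocks contains $l$.
Then $u$ is a permutation with $u[a]=\min M$ and $u[b]=\min N$.
By Lemma \ref{lem:min}, if $(M,N)$ has a Bruhat polytope, then its interval arises in this way from some $\sigma$.

The pair $(u,v)$ agrees with the Grassmannian pair of $M$ on the first block, and with that of $N$ on the last.
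Therefore $\min_{l\le a}\phi_l=\rho^-_M$ and $\min_{l\ge b}\phi_l=\rho^+_N$.
By \eqref{eq:block},
\[
\psi:=\min_{a\le l\le b}\phi_l=\phi_a-c_\sigma=\phi_b-c'_\sigma,
\]
where $c_\sigma(m,j)$ counts the $y\in Y$ with $y\le m$ and $\sigma(y)>j$, and $c'_\sigma(m,j)$ counts those with $y>m$ and $\sigma(y)\le j$.
We claim that $u\le v$, $M_a(u,v)=M$ and $M_b(u,v)=N$ all hold if and only if
\begin{align}
\rho_M^+&=\min(\rho_N^+,\psi)\quad\text{for all }m\le j,\label{eq:up}\\
\rho_N^-&=\min(\rho_M^-,\psi)\quad\text{for all }j\le m.\label{eq:down}
\end{align}
Necessity follows from Lemma \ref{lem:min}.
Conversely, \eqref{eq:up} gives $\phi_l(m,m)\ge0$ for $l\ge a$, and $\rho_M^-(m,m)=0$ gives the same for $l\le a$.
So $u\le v$.
By Lemma \ref{lem:min}, the positroids $M_a(u,v)$ and $M_b(u,v)$ then have the same functions $\rho^\pm$ as $M$ and $N$.

\emph{Step 2: equation \eqref{eq:up}.}
Write $\delta(m,j)=\delta([m+1,j])$ and $F=\rho_N^+-\psi=\rho_N^+-\phi_b+c'_\sigma$.
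Then \eqref{eq:up} says $\delta=\max(0,F)$.
Call the passage from $(m,j)$ to $(m-1,j)$ or $(m,j+1)$ a \emph{move}.

A move increases $F$ by $0$ or $1$.
Indeed, suppose it adds the element $j+1$ to the interval.
If $j+1\in\min N$, then $j+1$ is not spanned by $[j]$ in $N$, so $\rho_N^+$ and $\phi_b$ both grow by $1$, while $c'_\sigma$ grows by at most $1$.
Otherwise $\phi_b$ and $c'_\sigma$ are unchanged, and $\rho_N^+$ grows by at most $1$.
The other move is symmetric, with $\max N$ in place of $\min N$.

Call $(m,j)$ \emph{active} if $\delta>0$ at $(m,j)$ or after a single move.
Moves take active pairs to active pairs.
If \eqref{eq:up} holds, the bound on the increments gives $F=\delta$ at all active pairs.
Conversely, suppose that $F=\delta$ at all active pairs.
Starting from an inactive pair, move towards $(0,n)$, where $\delta>0$.
The last pair on the way with $\delta=0$ is active, so $F=0$ there.
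Hence $F\le0=\delta$ at the start, and \eqref{eq:up} holds.

Now $F=\delta$ means $c_\sigma=\phi_a-\rho_M^+$.
By \eqref{eq:block} for the Grassmannian pair of $M$, the right side equals $\#\{y\le m:\pi_M(y)>j\}$.
So \eqref{eq:up} says that the graphs of $\sigma$ and $\pi_M$ have equally many points in the quadrant $\{y\le m,\ x>j\}$, for each active $(m,j)$.
By inclusion--exclusion, this holds if and only if the two graphs agree at every point $(y,x)$ with $y<x$ and $(y,x-1)$ active.
These points are exactly the rigid pairs with $y<x$.

\emph{Step 3: equation \eqref{eq:down}.}
Put $Z=[j]\cup[m+1,n]$ and $F'=\rho_M^--\phi_a+c_\sigma$.
Then \eqref{eq:down} says $b-a-\delta(Z)=\max(0,F')$.
A move now removes $j$ or $m+1$ from $Z$.
Suppose it removes $j$.
If $j\in\min M$, then $\phi_a$ drops by $1$, $\rho_M^-$ drops by at most $1$, and $c_\sigma$ is unchanged.
Otherwise $\phi_a$ and $\rho_M^-$ are unchanged, and $c_\sigma$ grows by at most $1$.
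The other move is symmetric, so again each move increases $F'$ by $0$ or $1$.

Repeat Step 2 with $b-a-\delta(Z)$ in place of $\delta$.
It shows that \eqref{eq:down} is equivalent to
\[
c'_\sigma=\phi_b-\rho_N^-=\#\{y>m:\pi_N(y)\le j\}
\]
at all active pairs.
This says that the graphs of $\sigma$ and $\pi_N$ agree at all rigid pairs with $y>x$.

Thus \eqref{eq:up} and \eqref{eq:down} hold exactly when the rigid pairs in the graph of $\sigma$ are the forced ones.
\end{proof}

\section{Positivity for ranks without inner gaps}\label{sec:tame}

The work is in rank $(1,b)$ with $2\le b\le n-1$, where a Pl\"ucker pair is just a set $T$ of size $b+1$.
We begin with (P).
The following lemma is a case of the known principle that signed circuits determine the real tropicalization of a linear space; compare \cite{AKW,Tab}.

\begin{lemma}\label{lem:lift}
Let $(\mu,\nu)$ have rank $(1,b)$ and satisfy \textup{(P)}.
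Then every non-negative $W\subset\KK^n$ with valuation $\nu$ contains a non-negative vector with valuation $\mu$.
\end{lemma}

\begin{proof}
For real $C>1$ consider the box $\prod_j[\epsilon^{\mu(j)}/C,\,C\epsilon^{\mu(j)}]$.
By \cite[Theorem 22.6]{Roc}, $W$ meets the box unless some vector of minimal support in $W^\perp$ is strictly positive on it as a linear form.
Such a vector is a multiple of one of the finitely many vectors $y^T=\sum_j(-1)^j\Delta_{T\setminus t_j}(W)e_{t_j}$.

Let $p$ and $p'$ be the sums of $\Delta_{T\setminus t_j}(W)\epsilon^{\mu(t_j)}$ over even and over odd $j$.
By (P) they have the same valuation.
On the box, $y^T$ takes the values $p/C-Cp'$ and $Cp-p'/C$.
For large $C$ the first is $\le0$ and the second is $\ge0$, for every $T$.
So $W$ meets the box.
\end{proof}

For (T) we first treat the case of full support.

\begin{lemma}\label{lem:full}
If $(\mu,\nu)$ has rank $(1,b)$, takes only finite values and satisfies \textup{(T)}, then it is \tnn.
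\end{lemma}

\begin{proof}
Let $W$ be non-negative with valuation $\nu$, and put $c=n-b$.
For $r\in[b]$ let $J_r=[n]\setminus[r,r+c]$.
Let $w^r\in W$ have entries $\Delta_{J_rj}(W)>0$ for $j\in[r,r+c]$, and $0$ elsewhere.
These vectors are the rows of a matrix $\Omega$ of rank $b$.

All minors of $\Omega$ are non-negative.
Indeed, rows $r,\dots,r'$ span $W\cap\KK^{[r,r'+c]}$, whose Pl\"ucker coordinates are among those of $W$, and their minor in columns $r,\dots,r'$ is positive.
So the minors in consecutive rows are non-negative.
If $G$ is a totally positive $n\times n$ matrix, the minors of $\Omega G$ in consecutive rows are positive, and $\Omega G$ is totally positive by Fekete's criterion \cite[Chapter 2]{Pin}.
Over $\RR$ the claim follows by letting $G$ tend to the identity, and this implication transfers to $\KK$.

By Lemma \ref{lem:basic}, it suffices to find a positive combination of the $w^r$ with valuation $\mu$.
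Put $f_r(j)=\mu(j)-\nu(J_rj)$ for $j\in[r,r+c]$ and $f_r(j)=-\infty$ otherwise, and let $\alpha_r=\max_jf_r(j)$.
The $j$-th entry of $\sum_r\epsilon^{\alpha_r}w^r$ has valuation at least $\mu(j)$, with equality if $j$ maximizes some $f_r$.

Suppose that $j$ maximizes no $f_r$.
Call $r$ \emph{left} if $f_r(i)>f_r(j)$ for some $i<j$, and \emph{right} if $f_r(l)>f_r(j)$ for some $l>j$.
Every $r$ is left or right.
For $p<q\le c+1$, the inequality $\lambda_1\ge\lambda_2$ for $T=J_1pq$ says that $f_1(p)\ge f_1(q)$.
So $1$ is not right. Symmetrically, $b$ is not left.
Hence some $r$ is left while $r+1$ is right.

Choose $i<j<l$ witnessing this.
Then $r\le i<j<l\le z$, where $z=r+c+1$.
Put $K=[n]\setminus[r,z]$ and $\kappa(pq)=\nu(Kpq)$, so that $J_r=Kz$ and $J_{r+1}=Kr$.
The positive three-term Pl\"ucker relations give
\[
\kappa(il)+\kappa(jz)\le\kappa(iz)+\kappa(jl),\qquad
\kappa(rj)+\kappa(il)\le\kappa(rl)+\kappa(ij).
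\]
These are trivially true when $l=z$ or $r=i$, respectively. Therefore
\begin{align*}
\mu(i)-\mu(j)&>\kappa(iz)-\kappa(jz)\ge\kappa(il)-\kappa(jl),\\
\mu(l)-\mu(j)&>\kappa(rl)-\kappa(rj)\ge\kappa(il)-\kappa(ij).
\end{align*}
The elements $i,j,l$ are consecutive in $T=Kijl$, and we have shown that the lambda-value of $j$ is smaller than those of $i$ and $l$.
This contradicts (T).
\end{proof}

\begin{proposition}\label{prop:line}
Every pair $(\mu,\nu)$ of rank $(1,b)$ satisfying \textup{(T)} is \tnn.
\end{proposition}

\begin{proof}
Fix $i<n$ and $h\in\RR$.
For a valuated positroid $\theta$, put
\[
\theta'(B)=\min\bigl(\theta(B),\ h+\theta((B\setminus(i+1))\cup i)\bigr)\quad\text{if }i+1\in B\text{ and }i\notin B,
\]
and $\theta'(B)=\theta(B)$ otherwise.
This is the effect of adding $\epsilon^h$ times coordinate $i$ to coordinate $i+1$, so $\theta'$ is a valuated positroid.

The pair $(\mu',\nu')$ again satisfies (T).
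To see this, write $\lambda^T$ for the old lambda-values of $T$, and note that sequences satisfying (T) are closed under termwise minimum.
\begin{itemize}
\item If $i+1\notin T$, the lambda-values do not change.
\item If $i+1\in T$ and $i\notin T$, they become $\min(\lambda^T,h+\lambda^{T'})$, where $T'$ is $T$ with $i+1$ replaced by $i$.
\item If $i,i+1\in T$, they become $\min(\lambda^T,\gamma)$. Here $\gamma$ equals $h+\mu(i)+\nu(T\setminus(i+1))$ in the two adjacent positions of $i$ and $i+1$, and $\infty$ elsewhere.
\end{itemize}
By symmetry, the same holds with the roles of $i$ and $i+1$ exchanged.

A suitable fixed sequence of these operations, all with the same $h$, makes every value finite.
The resulting pair is \tnn{} by Lemma \ref{lem:full}, and it tends to $(\mu,\nu)$ as $h\to\infty$.
We conclude by part 1 of Lemma \ref{lem:basic}.
\end{proof}

\begin{theorem}\label{thm:tame}
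If $\fd$ has no inner gap, then on $\FlDr(\fd,n)$ we have
\[
\textup{(a)}\Leftrightarrow\textup{(T)},\qquad\textup{(b)}\Leftrightarrow\textup{(B)},\qquad\textup{(c)}\Leftrightarrow\textup{(d)}\Leftrightarrow\textup{(e)}\Leftrightarrow\textup{(P)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:necessary} and the implications listed in the introduction, it suffices to prove (T)$\Rightarrow$(a), (B)$\Rightarrow$(b) and (P)$\Rightarrow$(c).

Assume (T). The case $s=1$ is Theorem \ref{thm:consecutive}.
Otherwise each adjacent pair of constituents has consecutive ranks, or has $d_i=1$, or has $d_{i+1}=n-1$.
It is then \tnn{} by Theorem \ref{thm:consecutive}, by Proposition \ref{prop:line}, or by the dual of that proposition.
So $\fvm$ is \tnn{} by part 2 of Lemma \ref{lem:basic}.

Assume (B) and let $x\in\RR^n$.
The constituents of $\fvm^x$ are positroids.
Subtracting $x$ shifts all lambda-values of a pair $(S,T)$ by the same constant $-x(S)-x(T)$.
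Hence the lambda-values of $\fvm^x$ are either all infinite, or are $0$ exactly where those of $\fvm$ are minimal and infinite elsewhere.
So $\fvm^x$ satisfies (T).
It is therefore \tnn, and its polytope is a Bruhat polytope.

Assume (P).
The vector $\fd$ is obtained from a consecutive one by possibly adding $1$ at the start and $n-1$ at the end.
Realize the consecutive part by a non-negative flag, using Theorem \ref{thm:consecutive}.
Lemma \ref{lem:lift} supplies the required line inside its smallest member.
The dual of that lemma supplies the required hyperplane containing its largest member.
\end{proof}

\section{Non-realizable flags of positroids}\label{sec:family}

The examples will be covered by \tnn{} flags in the following sense.

\begin{lemma}\label{lem:cover}
Let $M,N$ be matroids and $D\ge1$.
Suppose that any $D$ bases of $M$ are bases of a matroid $M'$ such that $(M',N)$ is \tnn{} and every basis of $M'$ is a basis of $M$.
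Let $F\ge G$ be an inequality of tropical polynomials valid at all \tnn{} points, where $F$ has degree at most $D$ in the first constituent.
Then it holds at $(M,N)$.

If moreover $M$ is a positroid, then $(M,N)$ is a flag matroid satisfying \textup{(T)} and \textup{(e)}.
\end{lemma}

\begin{proof}
We may assume that $F(M,N)$ is finite.
A monomial attaining this value involves at most $D$ bases of $M$. Choose $M'$ containing them.
Since $M'\ge M$ coordinatewise,
\[
F(M,N)=F(M',N)\ge G(M',N)\ge G(M,N).
\]
Condition (T) and the positive incidence relations consist of inequalities of degree one in the first constituent.
They are valid at \tnn{} points by \eqref{eq:necessary} and (a)$\Rightarrow$(e).
This gives the last statement.
\end{proof}

Let $I_1,\dots,I_r\subseteq[m]$ be non-empty intervals whose left endpoints weakly increase and whose right endpoints weakly increase.
Their \emph{staircase matrix} has entry $q^{pj}$ in position $(p,j)$ if $j\in I_p$, and $0$ otherwise, where $q$ is a large real number.
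If a set of rows can be matched to a set of columns along non-zero entries, then uncrossing shows that the order-preserving matching also works, and its term dominates the minor.
So all minors are non-negative, and a minor is positive exactly when its rows can be matched to its columns.

\begin{definition}\label{def:K}
Let $a\ge2$ and $n=a(a+1)$.
Divide $[n]$ into consecutive intervals $Q_0<\dots<Q_a$ of size $a$, called \emph{blocks}.
Let $\Omega$ be the $2a\times n$ staircase matrix in which each column in $Q_l$ has support $R_l=[l+1,l+a]$, and let $N$ be its matroid.
Let $M$ be the matroid of rank $a$ whose only non-bases are the blocks.
Put $\fK_a=(M,N)$.

For $i\in[a]$, let $M_i$ have as non-bases the blocks and all $a$-subsets of $Q_{i-1}\cup Q_i$.
\end{definition}

\begin{lemma}\label{lem:Mi}
The matroid $M$ is a positroid, and each pair $(M_i,N)$ is \tnn.
\end{lemma}

\begin{proof}
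Let $V$ be a non-negative space of dimension $a$ with matroid $L$.
Let $\Omega'$ be a staircase matrix of matching size whose columns in $Q_l$ all have support $R'_l$.
By the Cauchy--Binet formula, an $a$-set $I$ is a basis for $V\Omega'$ if and only if it can be matched to a basis of $L$.
By Rado's theorem on independent transversals \cite[Chapter 11]{Oxl}, this happens if and only if
\begin{equation}\label{eq:rado}
\Bigl|I\cap\bigcup_{l\in\Lambda}Q_l\Bigr|\le r_L\Bigl(\bigcup_{l\in\Lambda}R'_l\Bigr)\qquad\text{for all non-empty }\Lambda\subseteq[0,a].
\end{equation}
If $L$ is uniform and the $R'_l$ are successive disjoint intervals of size $a-1$, this gives $M$.
So $M$ is a positroid.

For $M_i$ we take $\Omega'=\Omega$.
We build an $a\times2a$ matrix with one row for each pair $(p,p')$ in the list consisting of $(i-1,i)$ and of $(l,l)$ for $l\in[0,a]\setminus\{i-1,i\}$.
That row has support $[1,p]\cup[p'+a+1,2a]$.
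If the columns are listed in the rotated order $a+1,\dots,2a,1,\dots,a$, this support becomes the interval of positions $[p'+1,p+a]$.
Take the staircase matrix of these intervals and rotate the columns back, multiplying each moved column by $(-1)^{a-1}$.
This preserves the non-negativity of maximal minors.
Let $V$ be the row span and $L$ its matroid.

The union of the $R_l$ over $l\in\Lambda$ is the interval $[\min\Lambda+1,\max\Lambda+a]$.
The row $(p,p')$ vanishes on it exactly when $\Lambda\subseteq\{p,p'\}$.
Any other row can be matched to an element of the interval, namely $p$ or $p'+a+1$, and these elements are distinct for distinct rows.
So the interval has rank $a-1$ in $L$ if $\Lambda$ is a singleton or $\{i-1,i\}$, and rank $a$ otherwise.
By \eqref{eq:rado}, the matroid of $V\Omega$ is $M_i$.
Part 4 of Lemma \ref{lem:basic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
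An $a$-set lying in two different unions $Q_{i-1}\cup Q_i$ is a block.
So each basis of $M$ is a non-basis of at most one $M_i$, and any $a-1$ bases of $M$ are bases of a common $M_i$.
By Lemmas \ref{lem:cover} and \ref{lem:Mi}, $\fK_a$ is a flag matroid satisfying (T), (e) and all the stated inequalities.

Suppose that $\fK_a$ is realizable over some field.
Then there are vectors $w_1,\dots,w_n$ realizing $N$, and a subspace $K$ of their span such that their images modulo $K$ realize $M$.
Let $E_l$ be the span of the vectors in $Q_l$.
We have
\[
r_N(Q_l)=a,\quad r_M(Q_l)=a-1,\quad r_N(Q_{l-1}\cup Q_l)=a+1,\quad r_M(Q_{l-1}\cup Q_l)=a.
\]
So $K\cap E_{l-1}$, $K\cap E_l$ and $K\cap(E_{l-1}+E_l)$ are all one-dimensional, and hence equal.
As this holds for every $l\in[a]$, a single line lies in both $E_0$ and $E_a$.
But $r_N(Q_0\cup Q_a)=2a$, so $E_0\cap E_a=0$, a contradiction.

Finally, each of (a)--(d) holds at all \tnn{} points and fails at $\fK_a$. This gives the last assertion.
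\end{proof}

The non-realizability argument is the classical one for the V\'amos matroid when $a=2$.
For larger $a$ it is similar to the chains of subspaces in Kinser's inequalities \cite{Kin}.

\begin{example}\label{ex:vamos}
In $\fK_2=(M,N)$, the matroid $M$ has rank $2$ with parallel classes $12$, $34$ and $56$.
The matroid $N$ has rank $4$ with non-bases $1234$ and $3456$.
They are obtained by contracting and by deleting the same two elements of the V\'amos matroid.
In terms of Theorem \ref{thm:matching}, we have $X=Y=\{2,5\}$.
The pair $(2,5)$ is forced, while $(5,2)$ is rigid but not forced, so there is no valid bijection.
\end{example}

Changing a single value in this example produces a Bruhat subdivision.

\begin{proposition}\label{prop:subdiv}
Let $\fK_2=(M,N)$, and let $\nu$ agree with $N$ except that $\nu(1256)=1$.
Then $(M,\nu)$ is a valuated flag matroid with valuated positroids as constituents.
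It induces a Bruhat subdivision and is not realizable over any valued field.
\end{proposition}

\begin{proof}
For $\eta\in\{0,\epsilon\}$, let $W_\eta\subset\KK^6$ be defined by
\[
w_1-w_2+w_3-w_4=0,\qquad w_3-(1+\eta)w_4+w_5-w_6=0.
\]
By duality, $\Delta_B(W_\eta)$ is the minor on $[6]\setminus B$ of
\[
\begin{pmatrix}1&1&1&1&0&0\\0&0&1&1+\eta&1&1\end{pmatrix}.
\]
So $W_\eta$ is non-negative.
The valuation of $W_\epsilon$ is $\nu$, and the matroid $N'$ of $W_0$ is $N$ with the basis $1256$ removed.

The vectors $y_1=e_1+e_2$, $y_2=e_3+e_4+\eta e_5$ and $y_3=e_5+e_6$ span a non-negative subspace of $W_\eta$.
For $\eta=0$ it contains the non-negative plane $\langle y_1+y_2,y_2+y_3\rangle$, with matroid $M$.
For $\eta=\epsilon$ it contains the non-negative plane $\langle y_1,y_3\rangle$, whose matroid $M_0$ consists of the bases of $M$ avoiding $3$ and $4$.
By Theorem \ref{thm:consecutive}, both $(M,N')$ and $(M_0,\nu)$ are \tnn.

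In the incidence relation for $(M,\nu)$ with $S=\{p\}$ and $T=[6]\setminus r$, all terms are $\ge0$.
A block containing neither $p$ nor $r$ gives two terms equal to $0$.
So $(M,\nu)$ is a valuated flag matroid.
It is not realizable, because its support $\fK_2$ is not.

Let $x\in\RR^6$.
If $1256$ is not a basis of $\nu^x$, then $(M,\nu)^x=(M,N')^x$.
If it is, comparison with the neighbouring bases gives $x_j\ge x_i+1$ for $j\in\{1,2,5,6\}$ and $i\in\{3,4\}$.
Then no basis of $M^x$ contains $3$ or $4$, so $(M,\nu)^x=(M_0,\nu)^x$.
In both cases the cell is a Bruhat polytope by part 3 of Lemma \ref{lem:basic}.
\end{proof}

\begin{remark}
Part 1 of Conjecture \ref{conj} also fails for full support.
Replace the five infinite values of $\fK_2$ by $h>0$.
The constituents are still valuated positroids, and they form a quotient by the argument with blocks above.
Up to reversal, the lambda-values of a Pl\"ucker pair are $(0,0,0,0)$, $(h,0,0,0)$, $(h,h,0,0)$ or $(h,0,0,h)$, so (T) holds.
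For large $h$ the point is not \tnn, by part 1 of Lemma \ref{lem:basic}.
\end{remark}

\section{Arbitrary rank}\label{sec:arb}

It remains to transport the two examples on six elements to every rank with an inner gap.

\begin{theorem}\label{thm:wild}
If $\fd$ has an inner gap, then statements 1 and 2 of Theorem \ref{thm:main} hold.
Consequently each of the implications \textup{(T)}$\Rightarrow$\textup{(a)}, \textup{(B)}$\Rightarrow$\textup{(b)}, \textup{(e)}$\Rightarrow$\textup{(d)} and \textup{(d)}$\Rightarrow$\textup{(c)} fails on $\FlDr(\fd,n)$.
\end{theorem}

\begin{proof}
Let $(a,b)$ be an inner gap.
Put $A=[7,a+4]$ and $A'=[7,b+2]$, so that $A\subseteq A'\subseteq[7,n]$.
For a pair $(\mu,\nu)$ of rank $(2,4)$ on $[6]$, define its \emph{padding} of rank $(a,b)$ on $[n]$ by
\[
\hat\mu(I\cup A)=\mu(I),\qquad\hat\nu(J\cup A')=\nu(J),
\]
with all other values infinite.
Padding is a direct sum with a coordinate flag.
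It therefore preserves valuated quotients and valuated positroids, and it commutes with taking initial flags.
A realization of the padding projects to a realization of the original pair.

Padding also preserves the \tnn{} property.
Indeed, let $V\subset L\subset W$ be a non-negative flag of ranks $2,3,4$.
Add $\KK^A$ to each member, and then add the coordinates in $A'\setminus A$ to the largest member one at a time.
This gives a non-negative flag of ranks $a,\dots,b$.

Now pad either $\fK_2$ or the pair in Proposition \ref{prop:subdiv}, and call the result $(\hat\mu,\hat\nu)$.
Choose non-negative complete flags through realizations of $\hat\mu$ and of $\hat\nu$, taking them over $\RR$ in the case of $\fK_2$.
Use the first to supply the constituents of ranks $d_i<a$, and the second for the ranks $d_i>b$.
We obtain a non-realizable $\fvm\in\FlDr(\fd,n)$ in which all adjacent pairs other than $(\hat\mu,\hat\nu)$ are \tnn.

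In the case of $\fK_2$, the paddings of $(M_1,N)$ and $(M_2,N)$ show that Lemma \ref{lem:cover} applies to $(\hat\mu,\hat\nu)$ with $D=1$.
So $\fvm$ is a flag matroid satisfying (T) and (e), which is statement 1.
Its subdivision is trivial, so it satisfies none of (a)--(d).

In the other case, every adjacent pair of every initial flag $\fvm^x$ is \tnn.
By Lemma \ref{lem:basic}, $\fvm$ satisfies (b), and hence (d), but not (c).
This is statement 2.
\end{proof}

Theorems \ref{thm:tame} and \ref{thm:wild} together prove Theorem \ref{thm:main}.
Two problems remain open in the presence of an inner gap.
By Theorem \ref{thm:degree}, neither has an answer by tropical inequalities of bounded degree.

\begin{question}
Does the criterion of Theorem \ref{thm:matching} have a valuated analogue that characterizes \tnn{} valuated flag matroids?
\end{question}

\begin{question}
Can one decide in polynomial time, from their decorated permutations, whether two positroids form a flag positroid?
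\end{question}

\end{document}
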